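\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\renewcommand{\theproposition}{A.\arabic{proposition}}
\newcommand{\Pb}{\mathsf P}
\newcommand{\EV}{\mathsf E}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Gc}{\mathcal G}
\newcommand{\One}{\mathbf 1}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\CW}{\mathbf C_W}
\newcommand{\vae}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}

\title{Second-order minimax change-point detection over an infinite horizon for general stochastic models with a composite post-change hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
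A discounted weighted Shiryaev--Roberts procedure with a random decreasing threshold is shown to be asymptotically pointwise optimal, and minimax over all change points, among the procedures whose conditional probability of false alarm is at most $\beta$ in every window of length $m$. This removes the finite horizon from a theorem of Pergamenchtchikov and Tartakovsky without strengthening their conditions on the non-i.i.d.\ model. Under these conditions randomization cannot be avoided. For regular models with a $d$-dimensional post-change parameter and $m\ge|\log\beta|$, we further prove that the minimax delay, multiplied by the information number, equals $\log(m/\beta)+(d/2)\log\log(m/\beta)+O(1)$. The same procedure attains this value, for higher moments of the delay as well as for the mean. Sufficient conditions are given for Markov processes and are checked for Gaussian autoregressions, where no external randomization is needed.
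\end{abstract}

\section{Introduction and basic notation}

The classical minimax theorems of sequential change detection \cite{Lorden71,Pollak85} constrain the mean time to false alarm. With dependent data, a large mean time does not rule out a likely early alarm. It has therefore been proposed to bound the probability of false alarm (PFA) in each window of a given length, either unconditionally \cite{Lai98} or conditionally on no earlier alarm \cite{TNB14}. This paper deals with the conditional constraint. The aim is to minimize moments of the detection delay when neither the change point nor the post-change parameter is known.

Let $\mathbf X=(X_n)_{n\ge1}$ be the observations, $\mathbf X^n=(X_1,\dots,X_n)$ and $\Fc_n=\sigma(\mathbf X^n)$. Under $\Pb_\infty$ no change occurs, and $X_n$ has conditional density $\psi_n(\cdot|\mathbf X^{n-1})$. Under $\Pb_{\nu,\theta}$, where $\nu\in\{0,1,\dots\}$ and $\theta\in\Theta\subseteq\mathbb R^d$, this density is replaced for $n>\nu$ by $f_{\theta,n}(\cdot|\mathbf X^{n-1})$. The latter is jointly measurable and may depend on $\nu$. The two measures agree on $\Fc_\nu$, and on $\Fc_n$, $n\ge\nu$, we have $\mathrm d\Pb_{\nu,\theta}=e^{Z_n^\nu(\theta)}\mathrm d\Pb_\infty$ with
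\[
Z_n^\nu(\theta)=\sum_{j=\nu+1}^n\log\frac{f_{\theta,j}(X_j|\mathbf X^{j-1})}{\psi_j(X_j|\mathbf X^{j-1})}.
\]
Let $\xi$ be standard exponential and independent of $\mathbf X$ under all these measures. A \emph{procedure} is a stopping time $\tau\ge1$ of the filtration $\Fc_n\vee\sigma(\xi)$. This includes every form of external randomization. A procedure is \emph{nonrandomized} if it is a stopping time of $(\Fc_n)$. The risk of order $r\ge1$ is
\[
\Rc^r_{\nu,\theta}(\tau)=\EV_{\nu,\theta}[(\tau-\nu)^r\mid\tau>\nu].
\]

The closest earlier result is that of Pergamenchtchikov and Tartakovsky \cite[Theorems 5 and 6]{PT19}. They bound the conditional PFA by $\beta$ in the windows of length $m$ that start by time $\ell$. They then prove that the weighted Shiryaev--Roberts (WSR) procedure minimizes $\max_{\nu\le\ell+m}\Rc^r_{\nu,\theta}$ up to a factor $1+o(1)$ as $\beta\to0$. Their conditions $(\mathbf H_1)$ and $(\mathbf H_2)$ force
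\begin{equation}\label{old}
m/|\log\beta|\to\infty,\qquad \log(\ell+m)=o(|\log\beta|).
\end{equation}
Both guarantees thus concern an initial period during which the total PFA tends to zero. The sequel \cite{PTS22} is also of first order and has a finite horizon. In \cite[Section 2]{PT18} the same authors describe the problem with all windows and all change points as the more natural one. They set it aside because it appeared to require the essential supremum conditions of Lai \cite{Lai98}, which fail in models of interest.

We improve the theorem of \cite{PT19} in two ways. First, we solve the infinite-horizon problem under the conditions on the model used in \cite{PT19} (Theorem~\ref{T2}). The solution is randomized, and Theorem~\ref{T3} shows that in general it has to be. Second, under additional regularity, we replace the factor $1+o(1)$ by a bounded additive error and identify the second-order term (Theorem~\ref{T5}). This refinement also holds in the original class of \cite{PT19}, with a nonrandomized procedure (Corollary~\ref{C1}).

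Higher-order optimality for composite hypotheses is known under the mean time constraint. Siegmund and Yakir \cite{SY08} obtained it, with error $o(1)$, for i.i.d.\ observations from an exponential family, and Fuh \cite{Fuh21} treated state space models by Markov renewal theory. Theorem~\ref{T5} concerns the local constraint, covers higher moments, and assumes neither stationarity nor a Markov structure.

Section~\ref{S2} states the problems and introduces the procedure. Sections~\ref{S3} and~\ref{S4} contain the first-order and second-order theory. Section~\ref{S5} gives sufficient conditions for Markov processes, and Section~\ref{S6} applies them to autoregression. Section~\ref{S7} comments on the scope of the results. Two first-passage bounds are proved in the Appendix.

\section{Problem formulation and the detection procedure}\label{S2}

For $0<\beta<1$ and integers $\ell,m\ge1$, let
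\[
\Hc(\beta,\ell,m)=\Big\{\tau:\max_{1\le k\le\ell}\Pb_\infty(\tau<k+m\mid\tau\ge k)\le\beta\Big\},
\qquad \Hc(\beta,m)=\bigcap_{\ell\ge1}\Hc(\beta,\ell,m).
\]
Every $\tau\in\Hc(\beta,m)$ has $\Pb_\infty(\tau>n)>0$ for all $n$, so all its risks are defined. It also satisfies
\begin{equation}\label{union}
\Pb_\infty(\tau\le n)\le\lceil n/m\rceil\beta .
\end{equation}
The \emph{pointwise}, \emph{minimax} and \emph{double minimax} problems are to minimize over $\Hc(\beta,m)$, respectively,
\[
\Rc^r_{\nu,\theta}(\tau),\qquad \sup_{\nu\ge0}\Rc^r_{\nu,\theta}(\tau),\qquad
\mathcal D_r(\tau)=\sup_{\theta\in K}\,\sup_{\nu\ge0}\,I_\theta\,[\Rc^r_{\nu,\theta}(\tau)]^{1/r}.
\]
Here $K\subseteq\Theta$ is compact, and the information number $I_\theta$ is a positive continuous function specified by the conditions below. We let $\beta\to0$, allow $m$ to depend on $\beta$, and write
\[
\gamma=m/\beta .
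\]

Fix a probability measure $W$ on $\Theta$. Put $\Lambda_n^k=\int e^{Z_n^k(u)}\dd W(u)$ for $n>k$ and $\Lambda_n^k=1$ for $n\le k$. Set
\[
\mu=\max(m,|\log\beta|),\qquad h=\frac{\beta}{4\mu},\qquad A=\frac{12\mu}{\beta},\qquad
v_k=1+\frac{\mu}{(k+1)(k+2)} .
\]
The discounted WSR statistic and the proposed procedure are
\begin{equation}\label{rule}
R_n=\sum_{k=0}^{n-1}v_k\,e^{-(n-k)/\mu}\Lambda_n^k,\qquad
T_\beta=\inf\{n\ge1:\ \log^+(R_n/A)\ge\xi-hn\}.
\end{equation}
The weights $v_k$ give early change points a head start, in the spirit of \cite{MPT11}.

The difficulty with a distant change point is that $\{\tau>\nu\}$ is a rare event, so conditioning on it can distort the law of the data severely. For $T_\beta$, the probability of this event is within a factor $2$ of that of the larger event $\{\xi>h\nu\}$, which is independent of the data. The next lemma makes this precise for an arbitrary model.

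\begin{lemma}\label{L1}
For all $\beta$ and $m$ we have $T_\beta\in\Hc(\beta,m)$. Moreover, for all $\nu\ge0$, $\theta\in\Theta$ and measurable $F\ge0$,
\begin{equation}\label{dom}
\EV_{\nu,\theta}[F(\mathbf X,\xi-h\nu)\mid T_\beta>\nu]\le2\,\EV_{\nu,\theta}F(\mathbf X,\xi).
\end{equation}
\end{lemma}

\begin{proof}
Each $(\Lambda_j^k)_{j\ge0}$ is a nonnegative $\Pb_\infty$-martingale with mean one, and $\sum_k(v_k-1)=\mu$. Fix $n\ge0$. For $n<j\le n+m$,
\[
R_j\le\sum_{k=0}^{n+m-1}v_ke^{-(n-k)^+/\mu}\Lambda_j^k .
\]
The right side is a martingale in $j$ with mean at most $\mu+\mu+m\le3\mu$. Since $h\le1/\mu$, for $j\le n$ we also have
\[
e^{-h(n-j)}R_j\le\sum_{k=0}^{n-1}v_ke^{-h(n-k)}\Lambda_j^k ,
\]
and this martingale has mean at most $\mu+1/h\le5\mu/\beta$. Doob's inequality gives
\begin{equation}\label{doob}
\Pb_\infty\Big(\max_{n<j\le n+m}R_j\ge A\Big)\le\frac\beta4,\qquad
\Pb_\infty\Big(\max_{j\le n}e^{-h(n-j)}R_j\ge A\Big)\le\frac12 .
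\end{equation}
Outside the second event, $hj+\log^+(R_j/A)\le hn$ for all $j\le n$. If in addition $\xi>hn$, then $T_\beta>n$. By independence,
\begin{equation}\label{surv}
\Pb_\infty(T_\beta>n)\ge\tfrac12e^{-hn}.
\end{equation}
Conversely, $T_\beta>n$ implies $\xi>hn$. If $n<T_\beta\le n+m$, then either $\xi\le h(n+m)$ or the first event in \eqref{doob} occurs. Hence
\[
\Pb_\infty(n<T_\beta\le n+m)\le e^{-hn}(hm+\beta/4)\le\tfrac12\beta e^{-hn}.
\]
Together with \eqref{surv}, this gives $T_\beta\in\Hc(\beta,m)$. Finally, by the lack of memory of $\xi$,
\[
\EV_{\nu,\theta}[F(\mathbf X,\xi-h\nu);\,T_\beta>\nu]\le\EV_{\nu,\theta}[F(\mathbf X,\xi-h\nu);\,\xi>h\nu]
=e^{-h\nu}\EV_{\nu,\theta}F(\mathbf X,\xi).
\]
Divide by $\Pb_{\nu,\theta}(T_\beta>\nu)=\Pb_\infty(T_\beta>\nu)$ and use \eqref{surv}.
\end{proof}

In the upper bounds we write $\Pb^*=\Pb_{\nu,\theta}(\cdot\mid T_\beta>\nu)$ and $\xi_\nu=\xi-h\nu$. By \eqref{dom}, $\Pb^*(\xi_\nu>t)\le2e^{-t}$. Keeping only the term $k=\nu$ in $R_{\nu+n}$ shows that, on $\{T_\beta>\nu\}$,
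\begin{equation}\label{sigma}
T_\beta-\nu\le\sigma_\nu:=\inf\{n\ge1:\ \log\Lambda^\nu_{\nu+n}-n/\mu\ge\log(A/v_\nu)+\xi_\nu\}.
\end{equation}

\section{First-order optimality under local PFA constraint}\label{S3}

\subsection{The non-i.i.d.\ case}

The following three conditions are those of \cite{PT19}.

\medskip\noindent$(\CW)$ \emph{Every ball centered at a point of $\Theta$ has positive $W$-measure.}

\medskip\noindent$(\A_1)$ \emph{For all $\theta\in\Theta$, $\vae>0$ and $\nu\ge0$,}
\[
\lim_{N\to\infty}\Pb_{\nu,\theta}\Big(\max_{1\le n\le N}Z^\nu_{\nu+n}(\theta)\ge(1+\vae)I_\theta N\Big)=0 .
\]

\noindent$(\A_2(r))$ \emph{For all $\theta\in\Theta$ and $\vae>0$ there is $\delta>0$ such that}
\[
\Upsilon_r(\vae,\delta,\theta)=\sum_{n\ge1}n^{r-1}\sup_{\nu\ge0}
\Pb_{\nu,\theta}\Big(\inf_{|u-\theta|<\delta}Z^\nu_{\nu+n}(u)<n(I_\theta-\vae)\Big)<\infty .
\]

\noindent We write $(\A_1^*)$ when the convergence in $(\A_1)$ is uniform in $\nu$. This version is needed only for windows longer than \eqref{old} permits.

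We begin with the lower bounds, which follow from Lai's change-of-measure argument \cite{Lai98}.

\begin{theorem}\label{T1}
Let $m=m_\beta\ge1$ be arbitrary, $r\ge1$ and $\theta\in\Theta$. The following bounds hold as $\beta\to0$, uniformly in $\tau\in\Hc(\beta,m)$.

\noindent{\rm(i)} Under $(\A_1)$, $\Rc^r_{\nu,\theta}(\tau)\ge(1+o(1))(|\log\beta|/I_\theta)^r$ for each fixed $\nu$.

\noindent{\rm(ii)} Under $(\A_1^*)$, $\sup_\nu\Rc^r_{\nu,\theta}(\tau)\ge(1+o(1))(\log\gamma/I_\theta)^r$.
\end{theorem}

\begin{proof}
For any procedure $\tau$, integer $N\ge1$ and real $x$, a change of measure gives
\begin{equation}\label{com}
\Pb_{\nu,\theta}(\nu<\tau\le\nu+N)\le e^x\Pb_\infty(\nu<\tau\le\nu+N)
+\Pb_{\nu,\theta}\Big(\max_{1\le n\le N}Z^\nu_{\nu+n}(\theta)\ge x\Big).
\end{equation}
Also $\Rc^r_{\nu,\theta}(\tau)\ge N^r\Pb_{\nu,\theta}(\tau>\nu+N)$. Fix $0<\vae<1$ and take $x=(1+\vae)I_\theta N$.

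(i) Let $N=\lfloor(1-\vae)|\log\beta|/I_\theta\rfloor$. By \eqref{union}, \eqref{com} and $(\A_1)$,
\[
\Pb_{\nu,\theta}(\tau\le\nu+N)\le\nu\beta+(\nu+N)\beta^{\vae^2}+o(1)\to0 .
\]
Now let $\vae\to0$.

(ii) Let $L=m\lceil(\log\gamma)^2/m\rceil$ and $L'=\lfloor L/2\rfloor$. Then $L/\gamma\to0$, and \eqref{union} gives
\begin{equation}\label{L}
\Pb_\infty(\tau\le L)\le L/\gamma .
\end{equation}
For $N\le L'$, inequality \eqref{L} implies
\begin{equation}\label{avg}
\frac1{L'}\sum_{\nu<L'}\Pb_\infty(\nu<\tau\le\nu+N)\le\frac N{L'}\Pb_\infty(\tau\le L)\le\frac{3N}\gamma .
\end{equation}
Take $N=\lfloor(1-\vae)\log\gamma/I_\theta\rfloor$. By \eqref{com}--\eqref{avg} and $(\A_1^*)$, some $\nu<L'$ satisfies
\[
\Pb_{\nu,\theta}(\tau\le\nu+N)\le L/\gamma+3N\gamma^{-\vae^2}+o(1)\to0 .
\]
Again let $\vae\to0$.
\end{proof}

The next theorem shows that $T_\beta$ attains both bounds at once.

\begin{theorem}\label{T2}
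Assume $(\CW)$, $(\A_1)$ and $(\A_2(r))$. Let $m=m_\beta\ge1$ be arbitrary, and let $\beta\to0$.

\noindent{\rm(i)} For every $\nu\ge0$ and $\theta\in\Theta$,
\[
\inf_{\tau\in\Hc(\beta,m)}\Rc^r_{\nu,\theta}(\tau)\sim\Big(\frac{|\log\beta|}{I_\theta}\Big)^r\sim\Rc^r_{\nu,\theta}(T_\beta).
\]
{\rm(ii)} Suppose that either $\log m=o(|\log\beta|)$ or $(\A_1^*)$ holds. Then, for every $\theta\in\Theta$,
\[
\inf_{\tau\in\Hc(\beta,m)}\ \sup_{0\le\nu<\infty}\Rc^r_{\nu,\theta}(\tau)\sim\Big(\frac{\log(m/\beta)}{I_\theta}\Big)^r
\sim\sup_{0\le\nu<\infty}\Rc^r_{\nu,\theta}(T_\beta).
\]
{\rm(iii)} Suppose, in addition to the assumption in {\rm(ii)}, that for each $\vae>0$ there is $\delta>0$ with $\sup_{\theta\in K}\Upsilon_r(\vae,\delta,\theta)<\infty$. Then
$\inf_{\tau\in\Hc(\beta,m)}\mathcal D_r(\tau)\sim\log(m/\beta)\sim\mathcal D_r(T_\beta)$.
\end{theorem}

\begin{proof}
Fix $0<\vae<I_\theta/3$, take $\delta$ from $(\A_2(r))$, and put $w=|\log W\{u:|u-\theta|<\delta\}|$. Then
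\[
\log\Lambda^\nu_{\nu+n}\ge\inf_{|u-\theta|<\delta}Z^\nu_{\nu+n}(u)-w .
\]
Let $\beta\le e^{-1/\vae}$, so that $1/\mu\le\vae$, and define the random integer
\[
N=1+\Big\lfloor\frac{\log(A/v_\nu)+w+\xi_\nu}{I_\theta-2\vae}\Big\rfloor .
\]
If $n\ge N$ and $\sigma_\nu>n$, the infimum above is less than $n(I_\theta-\vae)$. Since $(n+1)^r-n^r\le r2^{r-1}n^{r-1}$, it follows that
\[
\sigma_\nu^r\le N^r+r2^{r-1}\sum_{n\ge1}n^{r-1}\One\Big\{\inf_{|u-\theta|<\delta}Z^\nu_{\nu+n}(u)<n(I_\theta-\vae)\Big\}.
\]
By \eqref{dom} and \eqref{sigma}, $\Rc^r_{\nu,\theta}(T_\beta)\le\EV^*N^r+r2^r\Upsilon_r(\vae,\delta,\theta)$. Minkowski's inequality and $\EV^*\xi_\nu^r\le2\EV\xi^r$ now give
\begin{equation}\label{up1}
[\Rc^r_{\nu,\theta}(T_\beta)]^{1/r}\le\frac{\log(A/v_\nu)}{I_\theta-2\vae}+C\qquad\text{for all }\nu\ge0,
\end{equation}
where $C$ does not depend on $\nu$, $\beta$ or $m$. We have both
\[
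A/v_\nu\le12(\nu+1)(\nu+2)/\beta\qquad\text{and}\qquad A/v_\nu\le12(1+|\log\beta|)\gamma .
\]
Substituting these in \eqref{up1} and letting $\beta\to0$ and then $\vae\to0$ gives the upper bounds in (i) and (ii). Lemma~\ref{L1} and Theorem~\ref{T1} complete the proof of both parts. When $\log m=o(|\log\beta|)$, Theorem~\ref{T1}(i) suffices, since then $\log\gamma\sim|\log\beta|$.

For (iii), cover $K$ by finitely many balls of radius $\delta/2$ centered in $K$. This shows that $w$ is bounded on $K$. So the constant in \eqref{up1} is uniform on $K$ when $\vae<\min_KI_\theta/3$.
\end{proof}

\subsection{The necessity of randomization}

Under the same conditions, it can happen that no nonrandomized procedure does essentially better than ignoring the data.

\begin{theorem}\label{T3}
There is a model with binary observations and a one-point set $\Theta$ that satisfies $(\A_1^*)$ and $(\A_2(r))$ for every $r\ge1$ and has the following property. For all $\beta$ and $m$, every nonrandomized $\tau\in\Hc(\beta,m)$ satisfies
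\[
\sup_{\nu\ge0}\Rc^1_{\nu,\theta}(\tau)\ge(1-\beta)\,m/\beta .
\]
\end{theorem}

\begin{proof}
Under $\Pb_\infty$, let the observations be independent fair bits. The algebra $\bigcup_n\Fc_n$ is countable. We can therefore choose nonempty events $E_\nu\in\Fc_\nu$ so that each nonempty member of this algebra equals $E_\nu$ for infinitely many $\nu$. Put
\[
\kappa_\nu=\lfloor|\log\Pb_\infty(E_\nu)|\rfloor\One_{E_\nu}.
\]
Under $\Pb_{\nu,\theta}$, let the first $\nu+\kappa_\nu$ bits be fair, and let the later ones be i.i.d.\ Bernoulli$(3/4)$.

Then $Z^\nu_{\nu+n}=S_{(n-\kappa_\nu)^+}$, where $S$ is a random walk whose steps are bounded by $1$ in absolute value and have mean $I>0$. The law of $S$ does not depend on $\nu$, so the strong law gives $(\A_1^*)$. Next, $Z^\nu_{\nu+n}\ge S_n-\kappa_\nu$ and $\Pb_{\nu,\theta}(\kappa_\nu>t)\le e^{-t}$. By Hoeffding's inequality, the probabilities in $(\A_2(r))$ decay exponentially in $n$, uniformly in $\nu$.

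Let $\tau\in\Hc(\beta,m)$ be nonrandomized, and put $p_n=\Pb_\infty(\tau>n)>0$. Suppose first that $p_n\to0$. Given $n$, choose $\nu\ge n$ with $E_\nu=\{\tau>n\}$. On $\{\tau>\nu\}$ the next $\lfloor|\log p_n|\rfloor$ bits are fair. Hence, for integers $0\le t\le|\log p_n|$,
\[
\Pb_{\nu,\theta}(\tau>\nu+t\mid\tau>\nu)=\Pb_\infty(\tau>\nu+t\mid\tau>\nu)\ge(1-\beta)^{\lceil t/m\rceil}.
\]
Summing over $t$ and letting $n\to\infty$ gives the claim. If instead $p_n\to p>0$, then for each $t$
\[
\Pb_{\nu,\theta}(\tau\le\nu+t\mid\tau>\nu)\le(3/2)^t(p_\nu-p_{\nu+t})/p\to0,\qquad\nu\to\infty,
\]
and the maximal risk is infinite.
\end{proof}

\section{Second-order optimality under local PFA constraint}\label{S4}

\subsection{Conditions}

Fix $q>4$, $0<\rho<1$ and $c\ge1$. We say that a process $(S_n)_{n\ge0}$ \emph{has drift $J$}, relative to a filtration $(\Gc_n)$ and with constants $(q,\rho,c)$, if $1/c\le J\le c$ and
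\begin{equation}\label{dec}
S_n=Y_n-\eta_n,\qquad Y_n=\eta_0+nJ+M_n .
\end{equation}
Here $M$ is a martingale with $M_0=0$, the process $\eta$ is adapted, and some adapted $V_n\ge1$ satisfy
\begin{equation}\label{V}
\EV V_0\le c,\qquad \EV[V_{n+1}|\Gc_n]\le\rho V_n+c,\qquad
|\eta_n|^q+\EV[|M_{n+1}-M_n|^q\,|\,\Gc_n]\le cV_n .
\end{equation}
In this case $\sup_n\EV V_n\le c/(1-\rho)$. The inequalities of Doob, Burkholder and Minkowski, together with $\max_{i\le n}|\eta_i|^q\le c\sum_{i\le n}V_i$, yield
\begin{equation}\label{mom}
\EV\max_{i\le n}|S_i-iJ|^q+\EV|Y_n-nJ|^q\le Cn^{q/2},\qquad n\ge1 .
\end{equation}
From now on, $C$ denotes constants that depend only on $d$, $r$, $K$ and the constants in the conditions.

Let $K$ be compact, with Lebesgue measure $|K|>0$ and with its closed $\delta_0$-neighborhood contained in $\Theta$ for some $\delta_0>0$. We impose the following conditions.

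\medskip\noindent$(\CW^*)$ \emph{On this neighborhood, $W$ has a Lebesgue density bounded below by $w_0>0$.}

\medskip\noindent$(\A_3(q))$ \emph{The ratios $f_{\theta,n}/\psi_n$ are positive and finite and do not depend on $\nu$. For $\nu\ge0$, $\theta\in K$ and $|u-\theta|\le\delta_0$, the process $(Z^\nu_{\nu+n}(u))_{n\ge0}$ has drift $J(u,\theta)$ under $\Pb_{\nu,\theta}$, relative to $(\Fc_{\nu+n})$ and with constants $(q,\rho,c)$. The decomposition is measurable in $u$, the process $V$ does not depend on $u$, and}
\[
|J(u,\theta)-I_\theta|\le c|u-\theta|^2 .
\]

\noindent$(\A_4)$ \emph{For $k\ge0$ and $n\ge1$ there is an $\Fc_{k+n}$-measurable estimator $\hat\theta_{k,n}$ with values in $K$ such that $\EV_{\nu,\theta}|\hat\theta_{k,n}-\theta|\le c/\sqrt n$ for all $\nu\le k$ and $\theta\in K$.}

\medskip\noindent Write
\[
b=b_\gamma=\log\gamma+\frac d2\log\log\gamma .
\]

\subsection{The lower bound}

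The lower bound uses only the constraint \eqref{L}, and it holds for most $\theta$ rather than just for the worst one. The idea of turning a $\sqrt n$-consistent estimator into a cost $(d/2)\log n$ comes from Rissanen's converse in universal coding \cite{Ris86}. Here the sample size is random, and the estimator must be formed without knowing $\nu$.

\begin{theorem}\label{T4}
Assume $(\A_3(q))$ and $(\A_4)$. There are constants $C$ and $\gamma_0$ with the following property. If $\gamma\ge\gamma_0$, the integer $L$ satisfies $10c\log\gamma\le L\le\gamma/2$, and the procedure $\tau$ satisfies \eqref{L}, then
\begin{equation}\label{low2}
\int_K\Big(b_\gamma-I_\theta\max_{0\le\nu<L}\Rc^1_{\nu,\theta}(\tau)\Big)^+\dd\theta\le C .
\end{equation}
\end{theorem}

\begin{proof}
Put $L'=\lfloor L/2\rfloor$, $n_0=\lfloor\log\gamma/(8c)\rfloor$ and $n_1=\lceil2cb\rceil$. For large $\gamma$ we have $2n_0\le n_1\le L'$ and $n_1\le Cn_0$. Write
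\[
\overline\EV[\,\cdot\,]=\frac1{L'}\sum_{\nu<L'}\int_K\EV_{\nu,\theta}[\,\cdot\,]\dd\theta,\qquad
E=\{\nu<\tau\le\nu+n_1\}.
\]
Steps 1--3 prove that
\begin{equation}\label{info}
\overline\EV[(b-Z^\nu_\tau(\theta))^+;E]\le C .
\end{equation}
Step 4 converts this into a bound on the delay.

\emph{Step 1: locating the change point.} We suppress the argument $\theta$ of $Z$. For $\nu<n$, let
\[
\pi_n(\nu,\theta)=e^{Z_n^\nu}\Big/\sum_{k=0}^{n-1}e^{Z_n^k},
\]
so that $\sum_{\nu<n}\pi_n(\nu,\theta)=1$. The increments of $Z$ do not depend on the change point. Hence
\[
1/\pi_n(\nu,\theta)=1+\sum_{k<\nu}e^{Z_\nu^k}+\sum_{\nu<k<n}e^{-Z_k^\nu},
\]
and for all $n>\nu$
\[
-\log\pi_n(\nu,\theta)\le\omega:=\sum_{k<\nu}\log(1+e^{Z_\nu^k})+\sum_{k>\nu}\log(1+e^{-Z_k^\nu}).
\]
By \eqref{mom}, $p_n:=\sup_k\Pb_{k,\theta}(Z^k_{k+n}<nI_\theta/2)\le Cn^{-2}$. For $k=\nu-n$, change the measure and use $\log(1+x)\le\min(x,\sqrt x)$ to get
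\[
\EV_{\nu,\theta}\log(1+e^{Z_\nu^k})=\EV_{k,\theta}\big[e^{-Z_\nu^k}\log(1+e^{Z_\nu^k})\big]\le p_n+e^{-nI_\theta/4}.
\]
For $k=\nu+n$, use H\"older's inequality, $\log^4(1+x)\le Cx$ and $\EV_{\nu,\theta}e^{-Z_k^\nu}=1$ to get
\[
\EV_{\nu,\theta}\log(1+e^{-Z_k^\nu})\le e^{-nI_\theta/2}+Cp_n^{3/4}.
\]
Both bounds are summable in $n$, so $\EV_{\nu,\theta}\,\omega\le C$.

\emph{Step 2: locating the parameter.} Divide time into the blocks $(in_0,(i+1)n_0]$, $i\ge0$, and attach the estimator $\hat\theta_{in_0,n_0}$ to block $i$. Let $\tilde\theta_n$ be the estimator of the last block completed by time $n$, or a fixed point of $K$ if there is none. Put
\[
\omega'=\log\big(1+\sqrt{n_0}\,|\tilde\theta_\tau-\theta|\big).
\]
On $\{\nu+2n_0<\tau\le\nu+n_1\}$, the block in question lies in $(\nu,\nu+n_1]$. There are at most $n_1/n_0\le C$ such blocks. Bounding $|\tilde\theta_\tau-\theta|$ by the sum of their errors and applying $(\A_4)$, we see that this event contributes at most $C$ to $\overline\EV[\omega';E]$.

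On $\{\nu<\tau\le\nu+2n_0\}$ we use $\omega'\le C\log n_0$. Apply \eqref{com} with $N=2n_0$ and $x=\frac12\log\gamma$. Since $2n_0I_\theta\le\frac14\log\gamma$, inequalities \eqref{avg} and \eqref{mom} give
\[
\overline\EV\,\One\{\nu<\tau\le\nu+2n_0\}\le C\big(n_0\gamma^{-1/2}+n_0^{-q/2}\big).
\]
Consequently $\overline\EV[\omega';E]\le C$.

\emph{Step 3: change of measure.} Choose $c_d>0$ so that
\[
\varphi_n(\theta)=c_d\,n_0^{d/2}\big(1+\sqrt{n_0}\,|\tilde\theta_n-\theta|\big)^{-d-1}
\]
is a probability density in $\theta\in\mathbb R^d$. On $E$, define $G=\gamma\,\pi_\tau(\nu,\theta)\varphi_\tau(\theta)$. We have $\tau\le L$ on $E$, and $\varphi_\tau$ does not involve $\nu$. Summing first over $\nu$ and then integrating over $\theta$, we obtain
\[
\overline\EV\big[Ge^{-Z_\tau^\nu};E\big]=\frac1{L'}\,\EV_\infty\int_K\sum_{\nu<L'}G\,\One_E\dd\theta
\le\frac\gamma{L'}\Pb_\infty(\tau\le L)\le3 .
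\]
Since $\log n_0=\log\log\gamma+O(1)$, on $E$ we have
\[
(b-Z_\tau^\nu)^+\le(b-\log G)^++(\log G-Z_\tau^\nu)^+\le C+\omega+(d+1)\omega'+Ge^{-Z_\tau^\nu}.
\]
This proves \eqref{info}.

\emph{Step 4: from information to time.} Fix $\nu<L'$ and $\theta\in K$. We claim that
\begin{equation}\label{time}
\big(b-I_\theta\Rc^1_{\nu,\theta}(\tau)\big)^+\le4\,\EV_{\nu,\theta}[(b-Z_\tau^\nu)^+;E]+C .
\end{equation}
We may assume that the risk is finite. Use \eqref{dec} for $S_n=Z^\nu_{\nu+n}$, with $J=I_\theta$ and $\Gc_n=\Fc_{\nu+n}\vee\sigma(\xi)$. The stopping time $t=(\tau-\nu)^+$ is integrable, and summing the drift inequality in \eqref{V} gives
\[
(1-\rho)\,\EV_{\nu,\theta}\sum_{n<t}V_n\le c+c\,\EV_{\nu,\theta}t<\infty .
\]
Thus $\sum_{n<t}|M_{n+1}-M_n|$ is integrable and $\EV_{\nu,\theta}M_t=0$. It follows that
\begin{equation}\label{wald}
\Pb_\infty(\tau>\nu)\big(b-I_\theta\Rc^1_{\nu,\theta}(\tau)\big)=\EV_{\nu,\theta}[b-Y_t+\eta_0;\ t\ge1].
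\end{equation}
Let $\Xi$ be given by Proposition~\ref{P1} with $x=b$. If $t\ge1$ and $Y_t<b$, then
\[
b-Y_t\le(b-S_t)^++|\eta_t|\le(b-S_t)^++\Xi+(b-Y_t)/2 .
\]
So $b-Y_t\le2(b-Z_\tau^\nu)^++2\Xi$ on $E$. On $\{t>n_1\}$ we have $tI_\theta\ge2b$, and therefore
\[
b-Y_t\le\sum_{n\ge1}\big(|Y_n-nI_\theta|-nI_\theta/2\big)^+ .
\]
By \eqref{mom} and the inequality $(z-a)^+\le z^qa^{1-q}$, this sum has mean at most $C\sum_nn^{1-q/2}<\infty$. Substituting both bounds in \eqref{wald} and using $\Pb_\infty(\tau>\nu)\ge1/2$ gives \eqref{time}.

Finally, average \eqref{time} over $\nu<L'$, integrate over $K$, and apply \eqref{info}.
\end{proof}

\subsection{Optimality of the procedure}

We can now determine the double minimax value up to a bounded term.

\begin{theorem}\label{T5}
Assume $(\CW^*)$, $(\A_3(q))$ and $(\A_4)$, and let $1\le r<q/2$. There are $C$ and $\beta_0>0$ such that, for all $\beta\le\beta_0$ and $m\ge1$,
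\[
b_\gamma-C\le\inf_{\tau\in\Hc(\beta,m)}\mathcal D_r(\tau)\le\mathcal D_r(T_\beta)\le b_\gamma+\log^+\frac{|\log\beta|}m+C .
\]
In particular, uniformly in $m\ge|\log\beta|$,
\[
\inf_{\tau\in\Hc(\beta,m)}\ \sup_{\theta\in K}\ \sup_{0\le\nu<\infty}I_\theta[\Rc^r_{\nu,\theta}(\tau)]^{1/r}
=\log\frac m\beta+\frac d2\log\log\frac m\beta+O(1),
\]
and $T_\beta$ attains the infimum to within $O(1)$.
\end{theorem}

\begin{proof}
For small $\beta$, every $\tau\in\Hc(\beta,m)$ satisfies the assumptions of Theorem~\ref{T4} with $L=m\lceil(\log\gamma)^2/m\rceil$. Hence $\mathcal D_r(\tau)\ge\mathcal D_1(\tau)\ge b-C/|K|$. The middle inequality follows from Lemma~\ref{L1}.

For the upper bound, fix $\nu\ge0$ and $\theta\in K$. Let $B$ be the ball with center $\theta$ and radius $(\log\gamma)^{-1/2}\le\delta_0$, and put
\[
S_n=\frac1{|B|}\int_BZ^\nu_{\nu+n}(u)\dd u-\frac n\mu,\qquad
J=\frac1{|B|}\int_BJ(u,\theta)\dd u-\frac1\mu .
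\]
Since $\log\gamma\le2\mu$, we have $|J-I_\theta|\le(c+2)/\log\gamma$.

We claim that, for small $\beta$, the process $S$ has drift $J$ under $\Pb^*$, relative to $\Gc_n=\Fc_{\nu+n}\vee\sigma(\xi)$ and with constants $(q,\rho,2c)$. Indeed, averaging the decompositions in $(\A_3(q))$ over $B$ preserves \eqref{V} by Jensen's inequality. Adjoining the independent variable $\xi$ and conditioning on $\{T_\beta>\nu\}\in\Gc_0$ changes none of the conditional expectations. The only unconditional requirement is the bound on the mean of $V_0$, and \eqref{dom} gives $\EV^*V_0\le2c$.

By $(\CW^*)$ and Jensen's inequality, $\log\Lambda^\nu_{\nu+n}-n/\mu\ge S_n+\log(w_0|B|)$. So \eqref{sigma} implies
\[
T_\beta-\nu\le\inf\{n\ge1:S_n\ge b'+\xi_\nu\},\qquad b'=\log\frac A{w_0|B|}=b+\log\frac\mu m+O(1).
\]
Proposition~\ref{P2} yields $[\Rc^r_{\nu,\theta}(T_\beta)]^{1/r}\le b'/J+C$. Since $b'\le C\log\gamma$, we have $I_\theta b'/J\le b'+C$, and the upper bound follows.
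\end{proof}

The same expansion holds in the setting of \cite{PT19}, where randomization is unnecessary. The assumptions on $\ell$ and $m$ below are implied by \eqref{old}.

\begin{corollary}\label{C1}
Under the conditions of Theorem~\ref{T5}, let $m/|\log\beta|\to\infty$ and $\ell+m\le\gamma$. Then
\[
\inf_{\tau\in\Hc(\beta,\ell,m)}\ \sup_{\theta\in K}\ \max_{0\le\nu\le\ell+m}I_\theta[\Rc^r_{\nu,\theta}(\tau)]^{1/r}=b_\gamma+O(1),
\]
where a value of $\nu$ with $\Pb_\infty(\tau>\nu)=0$ is omitted. The nonrandomized procedure $T^0=\inf\{n:R_n\ge A\}$ attains the infimum to within $O(1)$.
\end{corollary}

\begin{proof}
The lower bound is Theorem~\ref{T4} with $L=m$. For $n\le\gamma$, Doob's inequality gives $\Pb_\infty(T^0\le n)\le(n+\mu)/A\le1/2$. With the first inequality in \eqref{doob}, this shows that $T^0\in\Hc(\beta,\ell,m)$. It also shows that, for $\nu\le\ell+m$, conditioning on $\{T^0>\nu\}$ at most doubles the mean of a nonnegative variable. The upper bound in Theorem~\ref{T5} therefore applies, with $\xi_\nu$ replaced by $0$.
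\end{proof}

\section{Sufficient conditions of second-order optimality for Markov processes}\label{S5}

Let $(X_n)_{n\ge0}$ be a Markov process with a fixed initial state. Its transition kernel is $P(x,\mathrm dy)$ before the change and $P^\theta(x,\mathrm dy)=e^{g(\theta,x,y)}P(x,\mathrm dy)$ after it, where $g$ is finite and measurable. Write $\EV_x^\theta$ for expectation when the process starts at $x$ and has kernel $P^\theta$. Fix $q>4$.

\medskip\noindent$(\B_1)$ \emph{For each $\theta\in K$ there is a function $V_\theta\ge1$ with $P^\theta V_\theta\le\rho V_\theta+c$ and $\sup_n\EV_\infty V_\theta(X_n)\le c$.}

\medskip\noindent Call a function $\chi(x,y)$ \emph{$\theta$-regular with mean $\bar\chi(\theta)\in[-c,c]$} if, for all $x$ and $n\ge0$,
\[
\EV_x^\theta|\chi(x,X_1)|^q\le cV_\theta(x),\qquad
|\EV_x^\theta\chi(X_n,X_{n+1})-\bar\chi(\theta)|\le c\rho^nV_\theta(x)^{1/q}.
\]
Up to the values of the constants, the second inequality follows from the first if the kernels $P^\theta$ are $V_\theta^{1/q}$-uniformly ergodic \cite{MT93}, uniformly on $K$.

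\medskip\noindent$(\B_2)$ \emph{For $\theta\in K$ and $|u-\theta|\le\delta_0$, the function $g(u,\cdot,\cdot)$ is $\theta$-regular with mean $J(u,\theta)\ge1/c$, and $|J(u,\theta)-I_\theta|\le c|u-\theta|^2$.}

\medskip\noindent$(\B_3)$ \emph{There is a vector function $\chi$ whose coordinates are $\theta$-regular for every $\theta\in K$ and whose mean satisfies $|\bar\chi(u)-\bar\chi(\theta)|\ge|u-\theta|/c$ on $K$.}

\begin{theorem}\label{T6}
Conditions $(\B_1)$--$(\B_3)$ imply $(\A_3(q))$ and $(\A_4)$, possibly with a larger $c$.
\end{theorem}

\begin{proof}
We use the standard martingale decomposition through Poisson's equation \cite[Chapter 17]{MT93}. For a $\theta$-regular function $\chi$, put
\[
\eta(x)=\sum_{n\ge0}\big[\EV_x^\theta\chi(X_n,X_{n+1})-\bar\chi(\theta)\big].
\]
Then $|\eta|^q\le CV_\theta$ and $\eta(x)-P^\theta\eta(x)=\EV_x^\theta\chi(x,X_1)-\bar\chi(\theta)$. Under $\Pb_{\nu,\theta}$, the variables
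\[
\chi(X_{j-1},X_j)-\bar\chi(\theta)+\eta(X_j)-\eta(X_{j-1}),\qquad j>\nu,
\]
are therefore martingale differences. Their conditional $q$th moments are at most $CV_\theta(X_{j-1})$. Taking $\chi=g(u,\cdot,\cdot)$, $\eta_n=\eta(X_{\nu+n})$ and $V_n=V_\theta(X_{\nu+n})$ gives $(\A_3(q))$.

Now take $\chi$ from $(\B_3)$ and let $\hat\chi=n^{-1}\sum_{j=k+1}^{k+n}\chi(X_{j-1},X_j)$. By $(\B_1)$, $\sup_j\EV_{\nu,\theta}V_\theta(X_j)\le C$. The same decomposition thus gives $\EV_{\nu,\theta}|\hat\chi-\bar\chi(\theta)|\le C/\sqrt n$ for $\nu\le k$. Choose a finite set $K_n\subseteq K$ whose image under $\bar\chi$ is an $n^{-1/2}$-net of the bounded set $\bar\chi(K)$. Let $\hat\theta_{k,n}$ minimize $|\hat\chi-\bar\chi(u)|$ over $u\in K_n$. Then
\[
|\hat\theta_{k,n}-\theta|\le c|\bar\chi(\hat\theta_{k,n})-\bar\chi(\theta)|\le c\big(2|\hat\chi-\bar\chi(\theta)|+n^{-1/2}\big),
\]
which gives $(\A_4)$.
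\end{proof}

\section{Example}\label{S6}

\noindent\textbf{Change in the coefficients of the AR($d$) model.} This is Example 2 of \cite{PT19}. Put $\Phi_n=(X_n,\dots,X_{n-d+1})^\top$ and $\Phi_0=0$, and let
\[
X_n=\big(a\One_{\{n\le\nu\}}+\theta\One_{\{n>\nu\}}\big)^\top\Phi_{n-1}+\epsilon_n ,
\]
where the $\epsilon_n$ are i.i.d.\ standard normal. Call $\theta$ stable if its companion matrix $D_\theta$ has spectral radius less than one. Let $a$ be stable, and let $\Theta$ be the open set of all other stable vectors. Take any compact $K\subset\Theta$ with $|K|>0$, and any $W$ with a positive continuous density on $\Theta$. We check $(\B_1)$--$(\B_3)$ for the Markov process $(\Phi_n)$ and every $q>4$.

The norms $\|D_\theta^n\|$ decay geometrically, uniformly on $K$. So $|x|_\theta^2=\sum_{n\ge0}|D_\theta^nx|^2$ satisfies
\[
|x|^2\le|x|_\theta^2\le C|x|^2,\qquad |D_\theta x|_\theta^2=|x|_\theta^2-|x|^2\le(1-1/C)|x|_\theta^2 .
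\]
Take $V_\theta(x)=1+|x|_\theta^{2q}$. The bound $(s+t)^{2q}\le(1+\vae)s^{2q}+C_\vae t^{2q}$, with small $\vae$, gives the drift inequality in $(\B_1)$. The pre-change moments are bounded because $a$ is stable.

Let $\Gamma_\theta$ be the stationary covariance matrix of $\Phi_n$. It is positive definite and continuous in $\theta$, and
\[
\EV_x^\theta\Phi_n\Phi_n^\top=\Gamma_\theta+D_\theta^n(xx^\top-\Gamma_\theta)(D_\theta^n)^\top .
\]
Hence quadratic forms in $(x,y)$ with bounded coefficients are $\theta$-regular, with constants uniform on $K$. One such form is
\[
g(u,x,y)=y_1(u-a)^\top x+\tfrac12\big[(a^\top x)^2-(u^\top x)^2\big].
\]
Its mean is
\[
J(u,\theta)=I_\theta-\tfrac12(u-\theta)^\top\Gamma_\theta(u-\theta),\qquad I_\theta=\tfrac12(\theta-a)^\top\Gamma_\theta(\theta-a),
\]
so $(\B_2)$ holds for small $\delta_0$. For $(\B_3)$, take $\chi(x,y)=(xx^\top,y_1x)$, whose mean is $(\Gamma_\theta,\Gamma_\theta\theta)$, and use the identity
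\[
\Gamma_\theta(\theta-u)=(\Gamma_\theta\theta-\Gamma_uu)+(\Gamma_u-\Gamma_\theta)u .
\]
Thus Theorem~\ref{T5} and Corollary~\ref{C1} hold for every $r\ge1$.

In this model $\xi$ can be extracted from the data. We have $X_1=\epsilon_1$ under all the measures. Let $U$ be the fractional part of $X_1$, let $F_U$ be its distribution function, and use
\[
\xi=-\log(1-F_U(U))
\]
in \eqref{rule}. Then $\xi$ is standard exponential and $T_\beta$ is nonrandomized. Since $\Lambda_1^k=1$ for all $k$, the inequalities \eqref{doob} hold conditionally on $X_1$. So \eqref{surv} and $T_\beta\in\Hc(\beta,m)$ follow as before.

Given $U=u$, the law of $X_1$ is carried by $u+\mathbb Z$, with weights proportional to the normal density. Hence $\EV_\infty[|X_1|^{2q}\mid\xi]\le C$. Also $\EV_\infty[V_\theta(\Phi_\nu)\mid X_1]\le C(1+|X_1|^{2q})$. For $\nu\ge1$ the variable $\xi$ is $\Fc_\nu$-measurable, and \eqref{surv} gives
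\[
\Pb^*(\xi_\nu>t)\le2e^{-t},\qquad \EV^*V_\theta(\Phi_\nu)\le2\,\EV_\infty[V_\theta(\Phi_\nu)\mid\xi>h\nu]\le C .
\]
These are all the properties of $\xi$ needed for the upper bound in Theorem~\ref{T5}. The case $\nu=0$ reduces to $\nu=1$, because $\Pb_{0,\theta}=\Pb_{1,\theta}$. For autoregression, Theorem~\ref{T5} therefore also holds within the class of nonrandomized procedures.

\section{Remarks}\label{S7}

1. Randomization has long been used in the i.i.d.\ theory. Pollak \cite{Pollak85} starts the Shiryaev--Roberts statistic from its quasi-stationary law, and Tajer \cite{Tajer26} optimizes over randomized procedures through their conditional survival probabilities. Both work under the mean time constraint. Generating a random time by comparison with an exponential variable is also standard. The specific role of the term $hn$ in \eqref{rule} is to produce the domination \eqref{dom}, uniformly in $\nu$ and in the model.

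2. Theorem~\ref{T4} says more than minimaxity. For any $\tau\in\Hc(\beta,m)$ and $x>0$, the set of $\theta\in K$ with $I_\theta\sup_\nu\Rc^1_{\nu,\theta}(\tau)\le b_\gamma-x$ has Lebesgue measure at most $C/x$. So, when $m\ge|\log\beta|$, a competitor can beat $T_\beta$ by an amount tending to infinity only on a set of parameters whose measure tends to zero.

3. We have not identified the bounded term in Theorem~\ref{T5}. For windows shorter than $|\log\beta|$, which \eqref{old} excludes, Theorem~\ref{T2} still applies, but the second-order bounds differ by $\log(|\log\beta|/m)+O(1)$.

\section*{Appendix. Auxiliary non-asymptotic bounds for first passage}

In this appendix $S$ has drift $J$ in the sense of \eqref{dec}--\eqref{V}, and $C$ depends only on $q$, $\rho$, $c$ and $r$. The first proposition plays the part that Lorden's overshoot inequality \cite{Lorden70} plays for random walks.

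\begin{proposition}\label{P1}
For every $\Gc_0$-measurable real $x$ there is a random variable $\Xi\ge0$ with $\EV\Xi\le C$ such that
\[
e_n:=|Y_n-Y_{n-1}|+|\eta_{n-1}|+|\eta_n|\le\Xi+\tfrac12|Y_n-x|\qquad\text{for all }n\ge1 .
\]
\end{proposition}

\begin{proof}
Put $v=2c/(1-\rho)$, $t_0=0$ and $t_{j+1}=\inf\{n>t_j:V_n\le v\}$. On $\{V_n>v\}$ we have $\EV[V_{n+1}|\Gc_n]\le\frac{1+\rho}2V_n$. Suppose that $t_j$ is finite, and let
\[
u_i=\EV\big[V_{t_j+i}\One\{t_{j+1}>t_j+i\}\,\big|\,\Gc_{t_j}\big].
\]
Then $u_0=V_{t_j}$, $u_1\le(1+c)V_{t_j}$, and $u_{i+1}\le\frac{1+\rho}2u_i$ for $i\ge1$. By induction on $j$, all the differences $t_{j+1}-t_j$ are finite and have geometric tails.

Let $\zeta_j=\sum_{t_j<n\le t_{j+1}}e_n$. By \eqref{V}, $\EV[e_n^4|\Gc_{n-1}]\le CV_{n-1}$. Minkowski's inequality therefore gives
\[
\EV[\zeta_j^4|\Gc_{t_j}]\le C\Big(\sum_{i\ge0}u_i^{1/4}\Big)^4\le CV_{t_j}.
\]
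In particular $\EV\zeta_0\le C$, and $\EV[\zeta_j^4|\Gc_{t_j}]\le C$ for $j\ge1$.

Put $y_j=Y_{t_j}-x$. Then $|y_{j+1}-y_j|\le\zeta_j$, and optional stopping gives
\[
\EV[y_{j+1}-y_j|\Gc_{t_j}]=J\,\EV[t_{j+1}-t_j|\Gc_{t_j}]\ge1/c .
\]
For $\kappa\ge1$, let $F(y)=\arctan(y/\kappa)$. Its derivative $F'(y)=\kappa/(\kappa^2+y^2)$ satisfies $|F''|\le F'/\kappa$ and $F'(y+z)\le2(1+z^2)F'(y)$. By Taylor's formula,
\[
F(y+z)-F(y)\ge F'(y)\big[z-(z^2+z^4)/\kappa\big].
\]
For a sufficiently large constant $\kappa$ and all $j\ge1$, it follows that
\[
\EV[F(y_{j+1})-F(y_j)]\ge\EV F'(y_j)/(2c).
\]
Since $F$ is bounded, summing over $j$ yields $\EV\sum_{j\ge1}(1+y_j^2)^{-1}\le C$.

For $t_j<n\le t_{j+1}$ we have $e_n\le\zeta_j$ and $|Y_n-x|\ge|y_j|-\zeta_j$. The asserted inequality thus holds with
\[
\Xi=\tfrac12\sum_{j\ge0}(3\zeta_j-|y_j|)^+ .
\]
For $z\ge0$ we have $(z-|y|)^+\le z(1+z^2)/(1+y^2)$. Conditioning the $j$th term on $\Gc_{t_j}$, we get
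\[
\EV\Xi\le C\,\EV\zeta_0+C\,\EV\sum_{j\ge1}(1+y_j^2)^{-1}\le C. \qedhere
\]
\end{proof}

\begin{proposition}\label{P2}
Let $\xi'\ge0$ be $\Gc_0$-measurable with $\Pb(\xi'>t)\le2e^{-t}$ for $t\ge0$. Let $b\ge c$ and $\sigma=\inf\{n\ge1:S_n\ge b+\xi'\}$. Then $(\EV\sigma^r)^{1/r}\le b/J+C$ for $1\le r<q/2$.
\end{proposition}

\begin{proof}
Put $N=b/J\ge1$ and apply Proposition~\ref{P1} with $x=b+\xi'$. For $1\le n\le\sigma$ we have $S_{n-1}<x$, so
\[
Y_n-x\le e_n\le\Xi+\tfrac12|Y_n-x| .
\]
Hence $Y_n\le x+2\Xi$ for these $n$. Optional stopping gives $J\,\EV(\sigma\wedge n)=\EV[Y_{\sigma\wedge n}-\eta_0]\le b+C$, and therefore $\EV\sigma\le N+C$.

Next let $t>0$ and $n=\lceil N+t\rceil$. If $\sigma<N-t$, then $S_\sigma-\sigma J>Jt$. If $\sigma>N+t+1$, then $nJ-S_n+\xi'>Jt$. By \eqref{mom},
\[
\Pb(|\sigma-N|>t+1)\le\Pb\Big(\xi'+\max_{i\le n}|S_i-iJ|>Jt\Big)\le C(N+t)^{q/2}t^{-q}.
\]
Integrating this bound over $t\ge\sqrt N$ shows that $\EV|\sigma-N|^s\le CN^{s/2}$ for $s=2$ and for $s=\max(r,2)$, both of which are less than $q/2$.

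With $s=\max(r,2)$, we have $(1+y)^r\le1+ry+C(y^2+|y|^s)$ for $y\ge-1$. Taking $y=\sigma/N-1$ and using the three moment bounds gives $\EV\sigma^r\le N^r(1+C/N)$. Hence $(\EV\sigma^r)^{1/r}\le N+C$.
\end{proof}

\end{document}
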